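\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Loops in the Euclid--Mullin graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, direct proof of Booker and Irvine's theorem that the
Euclid--Mullin graph is not a tree. Its only outside input is the
primality of the factors listed in the statement. We also prove their
classification of the underlying integer triples by an elementary descent.
\end{abstract}
\maketitle

\section{Introduction}
The primes $2,3,7,43,13,53,5,\ldots$ arise from Euclid's argument when
one always selects the smallest available prime. Mullin \cite{mullin}
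asked whether this list exhausts the primes, and raised the same question
for the rule that selects the largest. The latter rule misses infinitely
many primes, by work of Booker \cite{booker}; see Pollack and Trevi\~no
\cite{pt} for an elementary proof, and Booker and Simon \cite{bs} for
analogues in residue classes.

Booker and Irvine \cite{bi} assembled all possible selections into the
\emph{Euclid--Mullin graph} $G_1$. This is the smallest directed graph
that has $1$ as a node and contains an edge $m\to mp$, labelled $p$,
whenever $m$ is a node and $p$ is a prime dividing $m+1$. Their main
result is that different selections can lead to the same node. To state
it, put
\begin{align*}
U&=71609249149971437,\\
A&=5914302068415095755097398828253214149923,\\
B&=1750880132687750604376675981842334069,\\
C&=5587528960270206397663051,\\
D&=4024572619121,\qquad E=539402497343,\\
F&=72208156847017648587223,\\
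H&=7269452239696911635939429787229069136737446558564286318153183,\\
J&=2895777621755988962510175673615781760909999040975810951,
\end{align*}
and
\begin{align*}
N_1&=2\cdot3\cdot7\cdot43\cdot139\cdot50207\cdot1607\cdot38891
\cdot U\cdot104851\cdot A\\
&\qquad\cdot103\cdot B\cdot103451\cdot193\cdot22133\cdot C,\\
N_2&=2\cdot3\cdot7\cdot43\cdot139\cdot50207\cdot23\cdot217733
\cdot D\cdot E\cdot F\cdot79\cdot H\\
&\qquad\cdot8689\cdot107\cdot J\cdot531543631.
\end{align*}

\begin{theorem}[Booker--Irvine]\label{thm:main}
The graph $G_1$ is not a tree. More precisely, for $i=1,2$, the prime
factors of $N_i$, in the order written, label a path from $1$ to $N_i$,
and this path extends to $73\cdot5\cdot13\cdot593\,N_i$ along both
$$
(73,5,13,593)\qquad\text{and}\qquad(593,5,13,73).
$$
\end{theorem}

The only earlier proof known to us is that of \cite{bi}. It introduces
an equivalence relation on tuples of primes, enumerates residue classes
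that produce loops, and compares them with a large computed portion of
$G_1$. The proof here consists of four congruences
(Lemma~\ref{lem:loop}) and a certificate for the two paths
(\S\ref{sec:numerics}), which can be checked by multiplication and
division with remainder.

We should be plain about the extent of this simplification. The two nodes
are Booker and Irvine's discovery, and our proof is a verification of
them. We take from the factorizations in \cite{bi} one fact: \emph{the
displayed factors of $N_1$ and $N_2$ are prime}. We have not certified
this afresh. The factors have at most $61$ digits, so it is a routine
machine check, for instance by the test of \cite{cl}, and any proof of
the full statement must include it. Still, it means that we fall short of
a computer-free proof. Everything else is proved below.

There is a larger saving in the theory that explains the loop. The triple
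$(73,65,593)$ belongs to a family classified in \cite[Theorem~2.5]{bi}
using Pell equations and the reduction theory of ideals in quadratic
orders. In \S\ref{sec:triples} we prove that classification with no
algebraic number theory. (Results of \cite{bi} are numbered as in the
arXiv version.)

\section{Loops of edges}
This section contains two independent results:
\begin{itemize}
\item a congruence condition under which a loop starts at a given node
(Lemma~\ref{lem:loop});
\item the classification of the integer triples behind such loops
(Theorem~\ref{thm:triples}).
\end{itemize}
Only the first is needed for Theorem~\ref{thm:main}.

\subsection{A loop of height four}
The following conditions describe the class $1125513$ modulo $2813785$
from \cite[Table~2.3]{bi}.

\begin{lemma}\label{lem:loop}
Let $n$ be a node of $G_1$ such that
\begin{equation}\label{eqn:base}
n\equiv3\pmod5\qquad\text{and}\qquad n\equiv-1\pmod{13\cdot73\cdot593}.
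\end{equation}
Then $(73,5,13,593)$ and $(593,5,13,73)$ both label paths starting at $n$.
\end{lemma}
\begin{proof}
Let $\{p,q\}=\{73,593\}$, in either order. Then $p\equiv8\pmod{65}$.
Also $65p\equiv1\pmod q$, since $65\cdot73=8\cdot593+1$ and
$65\cdot593=528\cdot73+1$. Hence
\begin{alignat*}{2}
n+1&\equiv0&&\pmod p,\\
pn+1&\equiv8\cdot3+1\equiv0&&\pmod5,\\
5pn+1&\equiv-40+1\equiv0&&\pmod{13},\\
65pn+1&\equiv-1+1\equiv0&&\pmod q.
\end{alignat*}
Thus $(p,5,13,q)$ labels a path from $n$.
\end{proof}

\subsection{Integer triples by descent}\label{sec:triples}
The labels $73$ and $593$ can be exchanged because $(a,b,c)=(73,65,593)$
satisfies
\begin{equation}\label{eqn:triple}
c-a=qb\qquad\text{and}\qquad b(a+c)=1+rac
\end{equation}
for some $q,r\in\Z$. The idea of treating $5\cdot13$ as a single entry
is from \cite[Lemma~2.12]{bi}.

Let $F_n=F_n(x)$ be the Fibonacci polynomials, given by $F_0=0$, $F_1=1$
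and $F_{n+1}=xF_n+F_{n-1}$ for all $n\in\Z$. By induction,
\begin{equation}\label{eqn:sign}
F_{-n}(x)=F_n(-x)=(-1)^{n-1}F_n(x).
\end{equation}

\begin{theorem}[Booker--Irvine]\label{thm:triples}
A triple $(a,b,c)\in\Z^3$ satisfies \eqref{eqn:triple} for some
$q,r\in\Z$ if and only if, up to an overall sign, it is one of
\begin{gather*}
(F_{n-1}+F_n,\;F_{-n},\;F_n+F_{n+1}),\qquad
(F_n,\;F_{-n}+F_{-n-1},\;F_{n+1}),\\
(1,x,1),\qquad(x,1,1-x)
\end{gather*}
for some $n,x\in\Z$.
\end{theorem}
\begin{proof}
If $q=0$ then $a=c$ divides $1$, and if $r=0$ then $b=a+c=\pm1$. These
cases give the last two families, which plainly satisfy
\eqref{eqn:triple}.

Call $(a,b,c;q,r)\in\Z^5$ a \emph{solution} if \eqref{eqn:triple} holds.
Given a solution, put $z=b-ra$ and $d=b-rc$. The second equation of
\eqref{eqn:triple} gives
\begin{equation}\label{eqn:four}
zc+ab=1\qquad\text{and}\qquad ad+bc=1.
\end{equation}
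Together with $c-a=qb$, these yield $a(z+b)=1-qzb$ and $c(b+d)=1+qbd$.
Therefore
$$
T(a,b,c;q,r)=(b,c,b-rc;-r,q)
$$
is a permutation of the set of solutions, with inverse
$(a,b,c;q,r)\mapsto(b-ra,a,b;r,-q)$. Iterating in both directions
extends $a,b,c$ to a sequence of integers $(y_k)_{k\in\Z}$.

\medskip
\emph{If $qr\ne0$ then some $y_k$ vanishes.}
Suppose not, and put $u_k=y_ky_{k+1}$. By \eqref{eqn:four} we have
$y_{k-1}y_{k+2}=1-u_k$, so that $u_k\notin\{0,1\}$ and
$$
u_{k-1}u_{k+1}=u_k(1-u_k).
$$
By \eqref{eqn:triple}, $u_{k-1}+u_k-1$ is $y_{k-1}y_{k+1}$ times one of
$\pm q,\pm r$. Hence no two consecutive $u_k$ have sum $1$.

Let $m\ge2$ be the least integer such that $u_k\in\{m,1-m\}$ for some
$k$, and fix such a $k$. Every $u_j$ is then either at least $m$ or at
most $1-m$. The equation $u_{k-1}u_{k+1}=m(1-m)$ therefore forces
$\{u_{k-1},u_{k+1}\}=\{m,1-m\}$. One of these two numbers is $1-u_k$,
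which is a contradiction.

\medskip
\emph{The orbits through zero.}
If $b=0$ in \eqref{eqn:triple} then $a=c=\pm1$ and $r=-1$. Since $T$
commutes with negating $(a,b,c)$, it remains to find the orbit of the
solution $(1,0,1;-x,-1)$ for each $x\in\Z$. Write $\epsilon=(-1)^{n-1}$
and
$$
V_n=(F_{n-1}+F_n,\;\epsilon F_n,\;F_n+F_{n+1};\;\epsilon x,\;\epsilon).
$$
Then $V_0=(1,0,1;-x,-1)$, and substitution gives
$$
TV_n=(\epsilon F_n,\;F_n+F_{n+1},\;-\epsilon F_{n+1};\;
-\epsilon,\;\epsilon x),\qquad T^2V_n=V_{n+1}.
$$
So the orbit consists exactly of the $V_n$ and $TV_n$, and in particular
these are all solutions. By \eqref{eqn:sign}, the $V_n$ give the first
family and the $TV_n$ give the second, with $-x$ in place of $x$.
\end{proof}

\begin{remark}
For $x=8$ the sequence runs $\ldots,1,0,1,1,9,-8,73,65,593,-528,\ldots$,
and \eqref{eqn:four} gives the two identities used in
Lemma~\ref{lem:loop}. Passing to a minimal member of an orbit is the
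classical device used for Markoff's equation. The recurrence
\eqref{eqn:four} is a sign variant of $y_ky_{k+3}=y_{k+1}y_{k+2}+1$,
whose solutions are known to satisfy linear relations with periodic
coefficients; see the introduction of \cite{hp}.
\end{remark}

\section{Numerical verification}\label{sec:numerics}
We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:loop}, it suffices
to show that each listed factor of $N_i$ divides one plus the product of
its predecessors, and that $N_i$ satisfies \eqref{eqn:base}.

Neither $N_i$ has to be multiplied out. If $m+1=cp$, then the edge $p$
leads from $m$ to $p(cp-1)$, so when $c$ is small the single prime $p$
records the whole product so far.

Both paths begin with the nodes $1,2,6,42,1806$. Since $1807=13\cdot139$
and $1806\cdot139+1=5\cdot50207$, they continue to
$$
s=1806\cdot139\cdot50207=12603664038,\qquad\text{where}\quad
s+1=23\cdot1607\cdot340999.
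$$
Thus $1607s$ and $23s$ are nodes.

\subsection{The first path}
The edges $38891$ and $U$ are given by
$$
1607s+1=38891\cdot520791137,\qquad 1607\cdot38891s+1=11U,
$$
and they lead to $U(11U-1)$. Modulo $104851$ we have $U\equiv-5117$, so
$$
U(11U-1)+1\equiv11\cdot5117^2+5118=104851\cdot2747\equiv0.
$$
This gives the edge $104851$. Next,
$$
104851\,U(11U-1)+1=A,
$$
so the edge $A$ leads to $M_1=A(A-1)$. The remaining labels are $103$,
$B$, $103451$, $193$, $22133$ and $C$.

The four small ones are treated in the upper part of
Table~\ref{tab:first}. In the row for $\ell$, the edge $\ell$ is to leave
the node $kM_1$ or $kM_1B$, where $k$ is the product of the small labels
used since $M_1$. The lower part treats $N_1=kM_1BC$, where $k$ is
$$
K=103\cdot103451\cdot193\cdot22133=45516568261057.
$$
In every row the entry for $M_1$ follows from that for $A$, and the last
entry is the product of the entries in the block before it.

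\begin{table}[h!]
\begin{tabular}{r|r|rrrr|r}
$\ell$&$A$&$k$&$M_1$&$B$&$C$&node\\ \hline
103&57&1&102&&&$-1$\\
103451&8017&103&21201&16680&&$-1$\\
193&124&116&5&192&&$-1$\\
22133&6063&14734&13126&19249&&$-1$\\ \hline
5&3&2&1&4&1&$3$\\
13&4&10&12&6&5&$-1$\\
73&54&8&15&62&61&$-1$\\
593&215&473&349&400&491&$-1$
\end{tabular}
\medskip
\caption{\label{tab:first}Residues modulo $\ell$ on the first path}
\end{table}

The edge $B$ is given by
$$
103M_1+1=B\cdot2057727273987984268598119052814498597660901951.
$$
For the edge $C$, reduction modulo $C$ gives
\begin{align*}
A&\equiv2068437513395202974509516,&
M_1&\equiv-526380012525089473635013,\\
B&\equiv2279231502322771388318603,&
M_1B&\equiv-116681894672607109608166.
\end{align*}
Since
$$
116681894672607109608166\,K=950502352911\,C+1,
$$
we obtain $C\mid KM_1B+1$. Hence the path reaches $N_1$, and the last
four rows of Table~\ref{tab:first} give \eqref{eqn:base}. This already
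shows that $G_1$ is not a tree.

\subsection{The second path}
The edges $217733$ and $D$ are given by
$$
23s+1=217733\cdot1331375,\qquad 23\cdot217733s+1=15683D,
$$
and they lead to $t=D(15683D-1)$. The edges $E$ and $F$ are given by
$$
t+1=470929315206194381\,E,\qquad tE+1=1897559367041607049\,F.
$$
Modulo $79$ we have $(D,t,E,F)\equiv(5,72,16,12)$, and
$72\cdot16\cdot12+1=79\cdot175$. This gives the edge $79$. Next,
$$
79\,tEF+1=107521H,
$$
so the edge $H$ leads to $M_2=H(107521H-1)$. The remaining labels are
$8689$, $107$, $J$ and $531543631$. The edge $J$ is given by
\begin{align*}
8689\cdot107\,M_2+1=J\cdot\bigl(
&1824252866504360512679699543372303037837353\cdot10^{36}\\
&+20518860875904667607967227437430129\bigr).
\end{align*}
The other three are treated in the upper part of Table~\ref{tab:second},
which is read in the same way as Table~\ref{tab:first}. Now $k$ is the
product of the labels other than $J$ used since $M_2$, and the lower part
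treats $N_2=kM_2J$.

\begin{table}[h!]
\begin{tabular}{r|r|rrr|r}
$\ell$&$H$&$k$&$M_2$&$J$&node\\ \hline
8689&6588&1&8688&&$-1$\\
107&9&22&34&&$-1$\\
531543631&363657015&929723&286786458&356994822&$-1$\\ \hline
5&3&3&1&1&$3$\\
13&5&3&10&3&$-1$\\
73&61&72&28&60&$-1$\\
593&239&380&465&466&$-1$
\end{tabular}
\medskip
\caption{\label{tab:second}Residues modulo $\ell$ on the second path}
\end{table}

Hence the path reaches $N_2$, and the last four rows give
\eqref{eqn:base}. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Related questions}
We end with two questions about the computation that remains.
\begin{itemize}
\item\emph{Can a loop be reached using only small primes?}
A path to a node satisfying \eqref{eqn:base}, with all labels within
reach of trial division, would show entirely by hand that $G_1$ is not a
tree. We do not have such a path.
\item\emph{Can a loop be shown to exist without exhibiting one?}
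Consider the graph grown in the same way from an arbitrary positive root.
If $m+1$ were prime for every $m$ in the orbit of the root under
$m\mapsto m(m+1)$, that graph would be a single ray. An argument valid
for all roots would have to exclude this possibility, which is discussed
in \cite[\S4]{bi}, and we know of no way to do so.
\end{itemize}

\begin{thebibliography}{9}
\bibitem{booker}
A.~R. Booker, \emph{On Mullin's second sequence of primes}, Integers
\textbf{12} (2012), 1167--1177.
\bibitem{bi}
A.~R. Booker and S.~A. Irvine, \emph{The Euclid--Mullin graph}, J. Number
Theory \textbf{165} (2016), 30--57; arXiv:1508.03039.
\bibitem{bs}
A.~R. Booker and O.~Simon, \emph{A generalisation of the Euclid--Mullin
sequences}, arXiv:2601.21901.
\bibitem{cl}
H.~Cohen and H.~W. Lenstra, Jr., \emph{Primality testing and Jacobi
sums}, Math. Comp. \textbf{42} (1984), 297--330.
\bibitem{hp}
A.~N.~W. Hone and J.~Pallister, \emph{Linear relations for Laurent
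polynomials and lattice equations}, arXiv:1912.11116.
\bibitem{mullin}
A.~A. Mullin, \emph{Recursive function theory}, Bull. Amer. Math. Soc.
\textbf{69} (1963), 737.
\bibitem{pt}
P.~Pollack and E.~Trevi\~no, \emph{The primes that Euclid forgot}, Amer.
Math. Monthly \textbf{121} (2014), 433--437.
\end{thebibliography}
\end{document}
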